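\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Uniqueness Beyond Bounded Densities\\ for the Mean Field Equation of Superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation $u_t=\nabla\cdot(u\nabla(-\Delta)^{-1}u)$ in the plane is uniquely solvable for nonnegative data in $L^1\cap L^q$ when $q$ exceeds an absolute constant, and for measures, possibly singular, of dimension close enough to two. In higher dimensions we allow $L^q$ norms that grow exponentially in $q$. The main tool is a monotonicity formula that controls the strain along every trajectory. We also show that solutions with arbitrary finite measures as data converge to the round vortex patch, at the optimal rate if the second moment is finite.
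\end{abstract}

{\bf Keywords.} Newtonian repulsion, uniqueness, measure data, monotonicity formula, vortex patch.

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq}
u_t=\nabla\cdot(u\nabla p),\qquad p=(-\Delta)^{-1}u,\qquad u(0)=\mu,
\end{equation}
in $\RR^n$, $n\ge2$, where $\mu$ is a nonnegative measure of finite mass $M>0$. The density $u\ge0$ is carried by the velocity $v=-\nabla p$, whose divergence is $u$ itself.

\medskip
\noindent{\sc The mean field model.} In the plane, \eqref{eq} describes vortices of one sign in the models of Chapman--Rubinstein--Schatzman \cite{CRS} and E \cite{E}. Its analysis goes back to Lin--Zhang \cite{LZ} and Ambrosio--Serfaty \cite{AS}. Serfaty and V\'azquez \cite{SV} obtained it in every dimension as a limit of fractional porous medium equations. They constructed solutions for all $\mu$, with the bound $u\le1/t$, and proved uniqueness for bounded solutions. They also proved convergence to the round vortex patch for radial data and for data with finite second moment. Bertozzi, Laurent and L\'eger \cite{BLL} treated bounded, compactly supported data, with a convergence rate that is sharp for $n=2$. Two of the problems left open in \cite{SV} are uniqueness for unbounded solutions and the large time behaviour for general integrable data.

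\medskip
\noindent{\sc Uniqueness and stability.} In one dimension the equation reduces to Burgers' equation and is well posed for measures \cite{BCDP}; radial solutions admit the same reduction. Otherwise, the uniqueness proofs known to us follow Yudovich \cite{Y} or Loeper \cite{Lo}. Such arguments reach slightly unbounded functions, see \cite{Y,AB,IKKL} for this and related equations, but not power singularities or singular measures. They yield H\"older dependence on the data, with an exponent that decays like $(t_0/t_1)^C$ between times $t_0$ and $t_1$. This loss is still present in the recent estimates of \cite{JQWZ}, and it leaves no information as $t_0\to0$. For the two-dimensional Euler equation, where $v=\nabla^\perp p$, the loss of regularity is real \cite{BC}. Uniqueness with $L^q$ vorticity fails there, as shown by Vishik \cite{V} in the presence of a force; see also \cite{HQSZ}.

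\medskip
\noindent{\sc Outline of results.} We show that \eqref{eq} behaves better than these arguments suggest. Our main result, Theorem \ref{thm.uniq}, gives uniqueness among all solutions that are bounded for positive times, provided that for $r\le1$
\begin{equation}\label{morrey}
\sup_x\mu(B(x,r))\le
\begin{cases}
C_\mu\,r^{2-\gamma_2}&\text{if }n=2,\\[1mm]
C_\mu\,r^n\exp\big(\gamma_n\sqrt{\log(1/r)}\big)&\text{if }n\ge3.
\end{cases}
\end{equation}
Here $\gamma_n>0$ depends only on $n$, and $C_\mu$ is arbitrary. In the plane this covers all data in $L^1\cap L^q$ with $q\ge2/\gamma_2$, as well as Cantor measures of dimension close to two.

The proof rests on a Lipschitz stability estimate with an arbitrarily small loss of derivatives, Theorem \ref{thm.stab}. In the plane its constant is a power of $t_1/t_0$. The mechanism is that a large strain at a point $x$ and scale $r$ forces the quantity
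$$
t\int_{|y-x|>r}\frac{u(t,y)}{|y-x|^n}\,dy
$$
to increase along the flow, at a rate that is \emph{quadratic} in the strain. Since $tu\le1$, this quantity is at most logarithmic in $r$, so a large strain cannot last.

Finally, Theorem \ref{thm.as} gives the large time behaviour for every finite measure. This settles the second problem quoted above.

Some ingredients have a history. The integral above is, up to a constant and the cutoff, the logarithm of the exponential transform \cite{GP,T}. Our symmetrization of the Cauchy kernel recalls Melnikov's \cite{Me}. Viewing the strain as a sum of contributions from larger scales is central in the work of Kiselev--\v Sver\'ak \cite{KS} and Elgindi--Jeong \cite{EJ} on the Euler equation.

\medskip
\noindent{\sc Plan of the paper.} Section \ref{sec.def} fixes the class of solutions. Section \ref{sec.mon} contains the monotonicity formula, and Section \ref{sec.stab} the stability estimate. Uniqueness is proved in Section \ref{sec.uniq}. Section \ref{sec.as}, on asymptotic behaviour, uses only Section \ref{sec.def}.

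\medskip
\noindent{\sc Open problems.} The natural goal is uniqueness for every finite measure. We neither prove nor disprove it. Our constant $\gamma_2$ is computable but not optimized, and $L^q$ data with $q$ near $1$ remain out of reach. For $n\ge3$ we do not obtain uniqueness in any fixed $L^q$, $q<\infty$, because our proof of the exact sign in Proposition \ref{prop.mon} is two-dimensional.

\section{Definitions and known properties}\label{sec.def}

Let $G$ be the fundamental solution of $-\Delta$, let $\sigma_n$ be the area of the unit sphere, and put $\hat x=x/|x|$,
$$
K(x)=-\nabla G(x)=\frac{x}{\sigma_n|x|^n},\qquad H(x)=\nabla K(x)=\frac{I-n\,\hat x\otimes\hat x}{\sigma_n|x|^n}.
$$
The equation reads $u_t+\nabla\cdot(uv)=0$ with $v=K*u$. Pressures are defined up to a constant by $\nabla p=-v$. Matrices carry the Frobenius product $A:B$ and its norm. Balls are closed, $[h]$ is the H\"older seminorm of exponent $1/2$ on $\RR^n$, and $c,C$ depend only on $n$ unless we say otherwise.

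\begin{definition}\rm
An \emph{admissible solution} with datum $\mu$ is a narrowly continuous curve of nonnegative integrable functions $u(t)$, $t>0$, that solves the equation in distributions, is bounded on $\{t\ge t_0\}$ for each $t_0>0$, and tends narrowly to $\mu$ as $t\to0$.
\end{definition}

We use the following facts.

\medskip
-- {\sc Existence and the universal bound.} Every $\mu$ has an admissible solution \cite[Theorem 3.1]{SV}. A nonnegative datum $u_0\in L^1\cap L^\infty$ has exactly one bounded solution; it conserves mass and satisfies $u(t)\le(t+\|u_0\|_\infty^{-1})^{-1}$ \cite[Theorems 4.1 and 5.1]{SV}. Hence every admissible solution satisfies $u\le1/t$.

\medskip
-- {\sc Kernel estimates.} For $0\le f\in L^1\cap L^\infty$, the field $K*f$ is log-Lipschitz, and
\begin{equation}\label{kernel}
\||K|*f\|_\infty\le C\|f\|_1^{1/n}\|f\|_\infty^{1-1/n},\qquad\|\nabla K*f\|_{BMO}\le C\|f\|_\infty.
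\end{equation}
The Calder\'on--Zygmund, Sobolev and Morrey inequalities \cite{St} give, for $f$ of any sign,
\begin{equation}\label{holder}
[K*f]\le C\|f\|_{2n},\qquad[(-\Delta)^{-1}f]\le C\|f\|_{2n/3}.
\end{equation}

-- {\sc Trajectories.} For positive times an admissible solution is transported by the flow of $v$, which consists of homeomorphisms \cite[Section 4]{SV}. Fix $T>0$ and let $X(t,x)$ be the trajectory with $X(T,x)=x$. By \eqref{kernel}, $|v|\le CM^{1/n}t^{1/n-1}$. So $X$ extends continuously to $t=0$, and
\begin{equation}\label{flow}
|X(t,x)-X(0,x)|\le C_0(Mt)^{1/n},\quad X(t)_\#u(T)=u(t),\quad X(0)_\#u(T)=\mu.
\end{equation}

-- {\sc Smooth solutions.} If $0\le u_0\in C_c^\infty$, the solution is smooth and compactly supported on bounded time intervals. The bounds depend only on the interval, the support of $u_0$ and its $C^k$ norms. Global H\"older solutions are constructed in \cite{BLL}; higher derivatives are estimated by differentiating the equation and using the usual logarithmic bound on $\|\nabla v\|_\infty$.

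\medskip
-- {\sc Approximation.} If uniformly bounded data converge in $L^1$, the velocities converge locally uniformly. Indeed, the velocities are bounded and equicontinuous in $x$, and the densities are tight and weakly equicontinuous in $t$. Every limit is therefore a bounded solution, which is unique.

\section{A monotonicity formula for the strain}\label{sec.mon}

\subsection{The static inequality}

Let $0\le U\le1$ have compact support in $\RR^n\setminus\{0\}$, and let $V=K*U$. Define
$$
\cL(U)=\int\frac{U(y)}{|y|^n}\,dy,\qquad\Sigma(U)=\nabla V(0)=\int H(y)U(y)\,dy,
$$
$$
\cM(U)=\cL(U)-n\int U(y)\,\frac{(V(y)-V(0))\cdot y}{|y|^{n+2}}\,dy.
$$
When $U=tu$ is centred at a moving particle, $\cM(U)$ is the derivative of $\cL(U)$ with respect to $\log t$.

\begin{proposition}\label{prop.mon}
In every dimension, $\cM(U)\ge\frac{\sigma_n}2|\Sigma(U)|^2-C\cL(U)$. If $n=2$, then
\begin{equation}\label{mon2}
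\cM(U)\ge\pi|\Sigma(U)|^2.
\end{equation}
\end{proposition}

The planar case reduces to an inequality on an interval.

\begin{lemma}\label{lem.line}
Let $J=(-\pi/2,\pi/2)$, and let $f:J\to[0,1]$ be measurable. Then
$$
\int_J\int_J\sin(2|\alpha-\beta|)\,f(\alpha)(1-f(\beta))\,d\alpha\,d\beta\ge0.
$$
\end{lemma}

\begin{proof}
Put $D(\alpha,\beta)=f(\alpha)(1-f(\beta))+f(\beta)(1-f(\alpha))$. This is the probability that two independent Bernoulli variables with means $f(\alpha)$ and $f(\beta)$ differ. Thus $D$ satisfies the triangle inequality. Our integral equals $\iint_{\alpha<\beta}\sin(2(\beta-\alpha))D(\alpha,\beta)$.

For $0<\alpha<\beta<\pi/2$, write $\alpha'=\alpha-\pi/2$ and $\beta'=\beta-\pi/2$. As $(\alpha,\beta)$ varies, the pairs $(\alpha',\beta')$, $(\beta',\alpha)$, $(\alpha,\beta)$ and $(\alpha',\beta)$ cover almost every increasing pair of $J$ exactly once. The sine takes the same nonnegative value on the first three and the opposite value on the fourth. The integral is therefore
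$$
\iint_{0<\alpha<\beta<\pi/2}\sin(2(\beta-\alpha))\big[D(\alpha',\beta')+D(\beta',\alpha)+D(\alpha,\beta)-D(\alpha',\beta)\big]\,d\alpha\,d\beta,
$$
and the bracket is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.mon}]
(i) \emph{Any dimension.} We have $\cM=\cL+\iint Q(y,z)U(y)U(z)\,dy\,dz$, where
$$
Q(y,z)=-n|y|^{-n-2}\,y\cdot\big(K(y-z)+K(z)\big).
$$
For $|z|\ge2|y|$, Taylor's formula gives $K(y-z)+K(z)=H(z)y+O(|y|^2|z|^{-n-1})$. Since $H(z)$ is traceless,
$$
Q(y,z)=\sigma_nH(y):H(z)+O(|y|^{1-n}|z|^{-n-1}).
$$
For $|z|\le2|y|$ we have $|Q|\le C|y|^{-n-1}(|y-z|^{1-n}+|z|^{1-n})$. It follows that
$$
\int\big|Q(y,z)-\sigma_nH(y):H(z)\,{\bf1}_{|y|<|z|}\big|\,dz\le C|y|^{-n}.
$$
By symmetry, $\iint_{|y|<|z|}H(y):H(z)\,U(y)U(z)=\frac12|\Sigma|^2$. The first assertion follows.

\medskip
(ii) \emph{Symmetrization in the plane.} In complex notation,
$$
V(z)-V(0)=\frac1{2\pi}\int\frac{\bar z\,U(w)}{\bar w(\bar z-\bar w)}\,dw,
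$$
where $dw$ is area measure. If $\theta$ is the angle between $z$ and $w$, then
$$
Q(z,w)=-\frac1\pi\operatorname{Re}\frac1{z^2\bar w(\bar z-\bar w)}
=-\frac{|z||w|\cos\theta-|w|^2\cos2\theta}{\pi|z|^2|w|^2|z-w|^2}.
$$
Using $|z|^2+|w|^2=|z-w|^2+2|z||w|\cos\theta$, we find
$$
\frac{Q(z,w)+Q(w,z)}2=\frac{\cos2\theta}{2\pi|z|^2|w|^2}-\frac2\pi\,\frac{\cos\theta\sin^2\theta}{|z||w||z-w|^2}.
$$
The first term is $\pi H(z):H(w)$. Hence
\begin{equation}\label{ident}
\cM-\pi|\Sigma|^2=\cL-\frac2\pi\iint\frac{\cos\theta\sin^2\theta}{|z||w||z-w|^2}\,U(z)U(w)\,dz\,dw.
\end{equation}
The last integrand is bounded, because $|\sin\theta|\le|z-w|/|z|$.

\medskip
(iii) \emph{Decomposition along lines.} Parametrize almost every pair $(z,w)$ by the line that joins its points:
$$
z=\rho e^{i\varphi}(1+i\tan\alpha),\qquad w=\rho e^{i\varphi}(1+i\tan\beta),
$$
with $\rho>0$, $0\le\varphi<2\pi$ and $\alpha,\beta\in J$. Then
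$$
|z|=\frac\rho{\cos\alpha},\quad|w|=\frac\rho{\cos\beta},\quad\theta=\alpha-\beta,\quad|z-w|=\frac{\rho\,|\sin\theta|}{\cos\alpha\cos\beta}.
$$
The classical formula for pairs of points on lines \cite[Chapter 4]{Sa} reads
$$
dz\,dw=|z-w|\,\frac{\rho^2\,d\alpha\,d\beta}{\cos^2\alpha\cos^2\beta}\,d\rho\,d\varphi.
$$
Consequently,
$$
\frac{\cos\theta\sin^2\theta}{|z||w||z-w|^2}\,dz\,dw=\frac12\sin(2|\alpha-\beta|)\,d\alpha\,d\beta\,\frac{d\rho}\rho\,d\varphi.
$$
Put $f_{\rho,\varphi}(\alpha)=U(\rho e^{i\varphi}(1+i\tan\alpha))$. For each fixed $\alpha$, polar coordinates give $\iint f_{\rho,\varphi}(\alpha)\rho^{-1}d\rho\,d\varphi=\cL$. Also $\int_J\int_J\sin(2|\alpha-\beta|)\,d\alpha\,d\beta=\pi$. The right side of \eqref{ident} is thus
$$
\frac1\pi\iint\left(\int_J\int_J\sin(2|\alpha-\beta|)f_{\rho,\varphi}(\alpha)(1-f_{\rho,\varphi}(\beta))\,d\alpha\,d\beta\right)\frac{d\rho}\rho\,d\varphi,
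$$
which is nonnegative by Lemma \ref{lem.line}.
\end{proof}

\subsection{The formula along the flow}

Let $u$ be a smooth, compactly supported solution on $[t_0,t_1]$, with $t_0>0$, $0\le u\le1/t$ and mass at most $M$. Put $\ell=(Mt_1)^{1/n}$. Fix a smooth $k\ge0$ with $k(y)=|y|^{-n}$ for $|y|\ge1$, and define
$$
a(t,x,r)=1+\frac t{|B(x,r)|}\int_{B(x,r)}|\nabla v|,\qquad\Lambda(t,x,r)=\int t\,u(t,x+ry)\,k(y)\,dy.
$$
We often omit the variable $t$.

\begin{lemma}\label{lem.weight}
If $|x'-x|\le2r$ and $\rho>0$, then
\begin{gather}
|a(x',\rho)-a(x,r)|+|\Lambda(x',\rho)-\Lambda(x,r)|\le C\big(1+|\log(\rho/r)|\big),\label{slow}\\
t|v(x')-v(x)|\le Cr\,a(x,r).\label{lip}
\end{gather}
Moreover $0\le\Lambda\le C\log(2+\ell/r)$, $|r\partial_r\Lambda|\le C$, and
\begin{equation}\label{lyap}
t(\partial_t+v\cdot\nabla_x)\Lambda\ge ca^2-C-C_1\log(2+\ell/r),
\end{equation}
where $C_1$ depends only on $n$ and $C_1=0$ if $n=2$.
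\end{lemma}

\begin{proof}
(i) By \eqref{kernel}, $t|\nabla v|$ is bounded in $BMO$. This gives \eqref{slow} for $a$. For \eqref{lip}, use
$$
|v(x')-v(x)|\le C\sum_{z=x,x'}\int_{B(z,4r)}|\nabla v(y)|\,|y-z|^{1-n}\,dy
$$
and sum over dyadic annuli with the help of \eqref{slow}.

The functions $\nabla k$ and $nk+y\cdot\nabla k$ are integrable, the second having compact support. Since $tu\le1$, we get $r|\nabla_x\Lambda|+|r\partial_r\Lambda|\le C$, and hence \eqref{slow} for $\Lambda$. To bound $\Lambda$ itself, use $tu\le1$ for $|y|\le2+\ell/r$ and the mass bound elsewhere.

\medskip
(ii) Put $U(y)=tu(t,x+ry)$, so that $V(y)=(K*U)(y)=(t/r)v(t,x+ry)$. The equation gives
$$
t(\partial_t+v\cdot\nabla_x)\Lambda=\int Uk+\int U(y)\,\nabla k(y)\cdot(V(y)-V(0))\,dy.
$$
Write $U=U_0+U_1$ with $U_0=U{\bf1}_{|y|\le2}$, and let $V_i=K*U_i$. By \eqref{lip}, the region $|y|\le2$ contributes $O(a)$. Since $|V_0|\le C$, the field $V_0$ contributes $O(1)$ in the remaining region. The right side is therefore $\cM(U_1)+O(a)$.

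Next, $\|\nabla V_0\|_2\le C$, and $|\nabla V_1(y)-\Sigma(U_1)|\le C$ for $|y|\le1$. Hence $a\le C+|\Sigma(U_1)|$. Apply Proposition \ref{prop.mon}, use $\cL(U_1)\le\Lambda$, and absorb $O(a)$ by Young's inequality.
\end{proof}

\section{Stability of bounded solutions}\label{sec.stab}

Set $\Phi_2(\tau)=\tau$, and $\Phi_n(\tau)=\tau(1+\tau)$ for $n\ge3$.

\begin{theorem}\label{thm.stab}
Let $0<t_0<t_1$. Let $u_1,u_2$ be bounded solutions on $[t_0,t_1]$ of mass at most $M$, with $0\le u_i(t_0)\le1/t_0$. Put $h=p_2-p_1$, $\tau=\log(t_1/t_0)$ and $\ell=(Mt_1)^{1/n}$. Then, for $0<\delta\le1/4$ and $x\ne x'$,
\begin{equation}\label{stab}
\frac{|h(t_1,x)-h(t_1,x')|}{|x-x'|^{1/2}}\le2\,e^{C\Phi_n(\tau)/\delta}\left(2+\frac\ell{|x-x'|}\right)^\delta[h(t_0)].
\end{equation}
\end{theorem}

\begin{proof}
In steps (i)--(iv), $u$ and $\tilde u$ are smooth, compactly supported solutions satisfying the hypotheses. We write $w=\tilde u-u$ and $h=G*w$. The quantities $v$, $a$ and $\Lambda$ are those of $u$.

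\medskip
(i) \emph{The equation for $h$.} Subtracting the two equations gives
$$
\Delta h_t=-\nabla\cdot(v\Delta h+u\nabla h)-\nabla\cdot(w\nabla h).
$$
The matrix $A=\nabla v-uI$ is symmetric, and it is divergence free because $\Delta v=\nabla u$. Expanding $\Delta(v\cdot\nabla h)$, we obtain
$$
\Delta(h_t+v\cdot\nabla h)=\nabla\cdot(2A\nabla h-w\nabla h).
$$
We have $A=O(|y|^{-n})$ and $\nabla h=O(|y|^{1-n})$ at infinity, and $h_t+v\cdot\nabla h$ tends to zero there. So we may invert the Laplacian. Integrating by parts against $h(y)-h(x)$ gives
\begin{equation}\label{heq}
h_t+v\cdot\nabla h=2\cT h+F,
\end{equation}
where $F=-\sum_iK_i*(w\,\partial_ih)$ and
$$
\cT h(x)=\int H(x-y):A(y)\,(h(y)-h(x))\,dy.
$$
This integral converges absolutely.

\medskip
(ii) \emph{The weight.} Take $\ep=c_1\delta$ if $n=2$, and $\ep=c_1\delta/(1+\tau)$ if $n\ge3$. With $C_1$ as in \eqref{lyap}, put
$$
W(t,x,r)=\ep\Lambda(t,x,r)+\ep C_1\log(t/t_0)\log(2+\ell/r).
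$$
If $c_1=c_1(n)$ is small enough, Lemma \ref{lem.weight} gives
\begin{gather}
0\le W\le\delta\log(2+\ell/r),\qquad|r\partial_rW|\le1,\label{W1}\\
|W(x',\rho)-W(x,r)|\le\tfrac14\big(1+|\log(\rho/r)|\big)\quad\text{if }|x'-x|\le r,\label{W2}\\
t(\partial_t+v\cdot\nabla_x)W\ge\ep(ca^2-C).\label{W3}
\end{gather}
Define
$$
m(t)=\sup_{x\ne x'}\frac{|h(t,x)-h(t,x')|}{|x-x'|^{1/2}}\,e^{-W(t,x,|x-x'|)}.
$$
We have $m(t)\le[h(t)]$, which is bounded on $[t_0,t_1]$ by \eqref{holder}.

\medskip
(iii) \emph{The nonlocal term.} We claim that, with $r=|x-x'|$,
\begin{equation}\label{T}
t\,|\cT h(x)-\cT h(x')|\le C\,a(x,r)\,m\,r^{1/2}e^{W(x,r)}.
\end{equation}
Translating, dilating and multiplying $h$ by a constant, we may assume that $x=0$, $r=1$ and $me^{W(x,r)}=1$. Write $a=a(x,r)$. For $z\in\{x,x'\}$ and $j\in\mathbb Z$, let $S_j(z)=\{2^{j-1}<|y-z|\le2^j\}$. By \eqref{W2} and \eqref{slow},
$$
\sup_{y\in S_j(z)}|h(y)-h(z)|\le C\,2^{j/2+|j|/4},\qquad t\int_{S_j(z)}|A|\le C\,2^{jn}(1+|j|)\,a.
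$$
Let $\chi$ be a smooth cutoff, equal to $1$ on $B(0,2)$ and to $0$ outside $B(0,3)$. Then $\cT h(x)-\cT h(x')=I(x)-I(x')+I_1+I_2$, where
\begin{align*}
I(z)&=\int\chi(y)\,H(z-y):A(y)\,(h(y)-h(z))\,dy,\\
I_1&=\int(1-\chi(y))\big(H(x-y)-H(x'-y)\big):A(y)\,(h(y)-h(x))\,dy,\\
I_2&=(h(x')-h(x))\int(1-\chi(y))\,H(x'-y):A(y)\,dy.
\end{align*}
Summing over the annuli, and using $|H(x-y)-H(x'-y)|\le C|y|^{-n-1}$ for $|y|\ge2$, we get
$$
t|I(z)|\le Ca\sum_{j\le2}(1+|j|)2^{j/2+|j|/4}\le Ca,\qquad t|I_1|\le Ca\sum_{j\ge1}(1+j)2^{-j/4}\le Ca.
$$
Since $A$ is divergence free, the integral in $I_2$ equals $-\int K(x'-y)\cdot A(y)\nabla\chi(y)\,dy$. Hence $t|I_2|\le Ca$, and \eqref{T} is proved.

\medskip
(iv) \emph{A maximum principle.} Let $X(t),X'(t)$ be distinct trajectories of $v$. Put $r=|X-X'|$, $a=a(t,X,r)$ and
$$
Z(t)=|h(t,X)-h(t,X')|\,r^{-1/2}e^{-W(t,X,r)}.
$$
By \eqref{lip}, $t|\dot r|\le Car$. Combining \eqref{heq}, \eqref{W1}, \eqref{W3} and \eqref{T}, we have for almost every $t$
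$$
t\dot Z\le Ca\,m+(Ca-c\ep a^2)Z+t[F].
$$
Whenever $Z\ge m/2$, this implies
$$
t\dot Z\le(3Ca-c\ep a^2)Z+t[F]\le\lambda Z+t[F],\qquad\lambda:=\frac{9C^2}{4c\ep}.
$$
Let $\bar m=\sup_{[t_0,t_1]}(t_0/t)^\lambda m(t)$. The function $(t_0/t)^\lambda Z$ has derivative at most $[F]$ wherever it exceeds $\bar m/2$. Therefore
$$
(t_0/t)^\lambda Z(t)\le\frac{\bar m}2+m(t_0)+\int_{t_0}^{t_1}[F]\,ds.
$$
Take the supremum over times and pairs of trajectories, and absorb $\bar m/2$. Since $\lambda\tau\le C\Phi_n(\tau)/\delta$, the bounds \eqref{W1} show that \eqref{stab} holds for $u,\tilde u$ with $[h(t_0)]$ replaced by
\begin{equation}\label{err}
[h(t_0)]+\int_{t_0}^{t_1}[F]\,ds.
\end{equation}

(v) \emph{Removal of $F$.} Suppose that $u_1(t_0),u_2(t_0)\in C_c^\infty$. For $0\le j\le N$, let $u^j$ be the solution with datum $(1-j/N)u_1(t_0)+(j/N)u_2(t_0)$ at time $t_0$. These solutions satisfy the hypotheses. Their supports and gradients are bounded independently of $j$ and $N$.

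Take $(u,\tilde u)=(u^j,u^{j+1})$, and let $\tilde v$ be the velocity of $\tilde u$. Then
$$
w_t+\tilde v\cdot\nabla w=-(u+\tilde u)w+\nabla u\cdot\nabla h,\qquad\|\nabla h\|_\infty\le C'\|w\|_\infty,
$$
with $C'$ independent of $j$ and $N$. Gronwall's lemma gives $\|w\|_\infty=O(1/N)$, so $[F]=O(1/N^2)$ by \eqref{holder}. The first term of \eqref{err} is exactly $[p_2(t_0)-p_1(t_0)]/N$. Adding the $N$ inequalities and letting $N\to\infty$ proves \eqref{stab} for smooth data.

\medskip
(vi) For general data, restrict $u_i(t_0)$ to large balls and mollify. The hypotheses are preserved, and the data converge in $L^1\cap L^{2n/3}$. The right side of \eqref{stab} converges by \eqref{holder}. The left side converges because the velocities converge locally uniformly.
\end{proof}

\section{Uniqueness for unbounded and measure data}\label{sec.uniq}

\begin{theorem}\label{thm.uniq}
For each $n\ge2$ there is $\gamma_n>0$ with the following property. If a finite nonnegative measure $\mu$ satisfies \eqref{morrey} for some $C_\mu<\infty$ and all $0<r\le1$, then \eqref{eq} has exactly one admissible solution.
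\end{theorem}

No bound on the solutions near $t=0$ is assumed. We first show that any two of them are very close at small times. Define
$$
N(r)=\sup_x\mu(B(x,r)),\qquad\Theta(r)=\int_r^\infty N(\rho)\rho^{-n-1}\,d\rho.
$$
The function $\Theta$ is finite and decreasing. We have $N(r)\le nr^n\Theta(r)$ and, by covering, $N(2r)\le CN(r)$.

\begin{lemma}\label{lem.layer}
There is $c_0=c_0(n)>0$ such that the following holds. If $u_1,u_2$ are admissible solutions with the same datum $\mu$, and $T\Theta(r)\le c_0$, then
$$
[p_2(T)-p_1(T)]\le Cr^{1/2}M^{1/n}T^{1/n-1}.
$$
\end{lemma}

\begin{proof}
(i) Let $\kappa_r(y)=\min\{|y|^{1-n},r|y|^{-n}\}$. Considering the cases $|y|\le4r$ and $|y|>4r$, we see that
\begin{equation}\label{kappa}
|K(y)-K(y')|\le C(\kappa_r(y)+\kappa_r(y'))\qquad\text{if }|y-y'|\le2r.
\end{equation}
Let $u$ be an admissible solution with datum $\mu$. We say that a radius $\rho$ is \emph{good} if
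$$
\int_{B(x,\rho)}u(t)\le N(2\rho)\qquad\text{for all }x\text{ and all }0<t\le T.
$$
Suppose that all $\rho\ge2r$ are good. Use \eqref{kernel} in the ball of radius $2r$, and the layer cake formula outside it. This gives
\begin{align*}
\|\kappa_r*u(t)\|_\infty&\le CN(4r)^{1/n}t^{1/n-1}+nr\int_{2r}^\infty N(2\rho)\rho^{-n-1}\,d\rho\\
&\le Cr\big(\Theta(r)^{1/n}t^{1/n-1}+\Theta(r)\big).
\end{align*}
If also $T\Theta(r)\le c_0$, we obtain
\begin{equation}\label{small}
\int_0^T\|\kappa_r*u(t)\|_\infty\,dt\le Cr\,(c_0^{1/n}+c_0).
\end{equation}

(ii) We claim that, for $c_0$ small, every $r$ with $T\Theta(r)\le c_0$ is good. By \eqref{flow}, all radii larger than $C_0(MT)^{1/n}$ are good. Since $\Theta$ decreases, a finite dyadic induction allows us to assume that all $\rho\ge2r$ are good.

Take two trajectories at distance at most $r$ at a time $t\le T$, and follow them backwards. As long as their distance is at most $2r$, it changes by at most $r/2$, by \eqref{kappa} and \eqref{small}. So it stays below $2r$ down to time zero. The mass in $B(x,r)$ at time $t$ thus comes from a single ball of radius $2r$. By \eqref{flow}, $r$ is good. It follows that \eqref{small} holds for both $u_1$ and $u_2$.

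\medskip
(iii) Let $X_1,X_2$ be the two flows, normalized at time $T$. Both $X_i(0)$ push $u_i(T)$ to $\mu$. Disintegrating over $\mu$, we find a measure $\Pi$ on $\RR^n\times\RR^n$ with marginals $u_1(T)$ and $u_2(T)$, supported in $\{X_1(0,x_1)=X_2(0,x_2)\}$. Put
$$
d(t)=\sup_{(x_1,x_2)\in\operatorname{supp}\Pi}|X_1(t,x_1)-X_2(t,x_2)|.
$$
This function is continuous, and $d(0)=0$. For $(x_1,x_2)\in\operatorname{supp}\Pi$, the difference of the two velocities is
$$
\int\Big(K\big(X_1(t,x_1)-X_1(t,y_1)\big)-K\big(X_2(t,x_2)-X_2(t,y_2)\big)\Big)\,d\Pi(y_1,y_2).
$$
While $d(t)\le r$, \eqref{kappa} bounds it by $C\sum_i\|\kappa_r*u_i(t)\|_\infty$. By \eqref{small}, with $c_0$ small, we then have $d(t)\le r/2$. Hence $d(T)\le r$.

\medskip
(iv) Up to a constant, $p_2(T)-p_1(T)$ is the function
$$
h(x)=\int\big(G(x-y_2)-G(x-y_1)\big)\,d\Pi(y_1,y_2).
$$
Since $|K|$ is radially decreasing, $|G(y)-G(y')|\le|y-y'|\,(|K(y)|+|K(y')|)$. By (iii) and \eqref{kernel},
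$$
\|h\|_\infty\le CrM^{1/n}T^{1/n-1},\qquad\|\nabla h\|_\infty\le CM^{1/n}T^{1/n-1}.
$$
The lemma follows from $[h]^2\le2\|h\|_\infty\|\nabla h\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.uniq}]
Existence was recalled in Section \ref{sec.def}. Let $u_1,u_2$ be admissible solutions, put $h=p_2-p_1$, and fix $t_1>0$. Apply Theorem \ref{thm.stab} with $\delta=1/4$, and write its exponential factor as $e^{\lambda_n\Phi_n(\tau)}$, where $\lambda_n$ depends only on $n$. It suffices to prove that
\begin{equation}\label{goal}
e^{\lambda_n\Phi_n(\log(t_1/t_0))}\,[h(t_0)]\to0\qquad\text{as }t_0\to0.
\end{equation}
Indeed, $h(t_1)$ is then constant, so $u_1(t_1)=u_2(t_1)$. Below, $C'$ and the terms $O(\cdot)$ may depend on $\mu$, $\gamma_n$ and $t_1$.

\medskip
(i) If $n=2$, take $\gamma_2=1/(2\lambda_2+2)$. By \eqref{morrey}, $\Theta(r)\le C'r^{-\gamma_2}$ for $r\le1$. Lemma \ref{lem.layer} with $t_0=c_0r^{\gamma_2}/C'$ gives
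$$
[h(t_0)]=O\big(t_0^{1/(2\gamma_2)-1/2}\big)=O\big(t_0^{\lambda_2+1/2}\big).
$$
The exponential factor is $(t_1/t_0)^{\lambda_2}$, so \eqref{goal} holds.

\medskip
(ii) If $n\ge3$, take $\gamma_n=1/(4\sqrt{\lambda_n})$, and write $r=e^{-s^2}$. By \eqref{morrey}, $\Theta(r)\le C'e^{2\gamma_ns}$ for $s\ge0$. Choose $t_0=(c_0/C')e^{-2\gamma_ns}$ and let $s\to\infty$. Lemma \ref{lem.layer} gives
$$
[h(t_0)]\le e^{-s^2/2+O(s)},\qquad\text{whereas}\qquad\lambda_n\Phi_n(\tau)=s^2/4+O(s).
$$
Again \eqref{goal} holds.
\end{proof}

\begin{corollary}
Let $0\le u_0\in L^1(\RR^n)$. The admissible solution is unique if $n=2$ and $u_0\in L^q$ for some $q\ge2/\gamma_2$. It is also unique if $n\ge3$ and
$$
\sup_{q\ge1}e^{-bq}\|u_0\|_q<\infty,\qquad b=\gamma_n^2/(4n).
$$
\end{corollary}

\begin{proof}
H\"older's inequality gives $N(r)\le C\|u_0\|_q\,r^{n-n/q}$. For $n=2$ this implies \eqref{morrey}. For $n\ge3$ and small $r$, choose $q=(n\log(1/r)/b)^{1/2}$.
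\end{proof}

\begin{remark}\rm
The limits of fractional diffusions constructed in \cite[Theorem 3.1]{SV} are admissible. Under \eqref{morrey}, they therefore depend neither on the subsequence nor on the approximation of the datum.
\end{remark}

\section{Asymptotic behaviour}\label{sec.as}

The vortex patch of mass $M$ is the solution
$$
u_*(t)=\frac1t\,{\bf1}_{B(0,R(t))},\qquad|B(0,R(t))|=Mt.
$$

\begin{theorem}\label{thm.as}
Let $n\ge2$, and let $u$ be any admissible solution whose datum $\mu$ has mass $M$. For all $t,L>0$,
$$
\frac{\|u(t)-u_*(t)\|_1}M\le\frac C{R(t)}\left(\frac1M\int_{|x|\le L}|x|^2\,d\mu\right)^{1/2}+C\left(\frac{\mu(\{|x|>L\})}M\right)^{1/(2n)}.
$$
In particular, $\|u(t)-u_*(t)\|_1\to0$ as $t\to\infty$. If $\mu$ has finite second moment, the rate is $O(t^{-1/n})$. If $\mu=M\delta_0$, then $u=u_*$.
\end{theorem}

The rate is optimal in every dimension, as a translate of $u_*$ shows. The proof uses the moment of inertia in the way familiar from the stability of circular Euler patches \cite{SiV}.

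\begin{proof}
(i) Fix $T$, and let $X$ be the flow in \eqref{flow}. Let $f(t)$ be the part of $u(t)$ carried by the trajectories with $|X(0,x)|\le L$, and put $g=u-f$. Then $0\le f,g\le1/t$, and $f$ has compact support. Write
$$
\mu(\{|x|>L\})=\ep M,\qquad m_L=\int_{|x|\le L}|x|^2\,d\mu,\qquad R=R(T),
$$
so that $g$ has mass $\ep M$. The moment $I(t)=\int|x|^2f(t)$ satisfies $I(0)=m_L$ and
$$
I'=\frac1{\sigma_n}\iint\frac{f(x)f(y)}{|x-y|^{n-2}}\,dx\,dy+2\int f\,x\cdot(K*g)\,dx.
$$
The double integral is largest for $f=u_*(t)$. This is clear for $n=2$. For $n\ge3$ it follows from Riesz's rearrangement inequality and the bathtub principle \cite[Theorems 3.7 and 1.14]{LL}. The first term is thus at most $I_*'$, where $I_*=\int|x|^2u_*$ and $I_*(0)=0$.

For the second term, \eqref{kernel} and \eqref{flow} give
$$
\|K*g\|_\infty\le C(\ep M)^{1/n}t^{1/n-1},\qquad\int|x|f\le(Mm_L)^{1/2}+CMR.
$$
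Integrating in time, we obtain
$$
I(T)-I_*(T)\le Cm_L+C\ep^{1/n}MR^2.
$$

(ii) At time $T$, the functions $|x|^2-R^2$ and $f-u_*$ have the same sign. Therefore
\begin{equation}\label{bath}
\int\big||x|^2-R^2\big|\,|f-u_*|=I(T)-I_*(T)+\ep MR^2\le Cm_L+C\ep^{1/n}MR^2.
\end{equation}
Let $D=\|f-u_*\|_1\le2M$. Since $|f-u_*|\le1/T$, the shell $\{||x|^2-R^2|\le\eta R^2\}$ contributes at most $C\eta M$ to $D$ when $\eta\le1$. Choosing $\eta=cD/M$ with $c$ small, we see that the left side of \eqref{bath} is at least $cR^2D^2/(2M)$. Together with $\|u(T)-u_*(T)\|_1\le D+\ep M$, this proves the estimate.

\medskip
(iii) For the convergence, let first $t\to\infty$ and then $L\to\infty$. For the last two assertions, let $L\to\infty$ with $t$ fixed.
\end{proof}

\end{document}
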